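\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\id}{\mathrm{id}}

\title{On the weak approximation property, Gram matrices and regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of B\'edos and Conti that a discrete
unital twisted $C^*$-dynamical system with the weak approximation property
is regular, and that its crossed product is then nuclear exactly when the
coefficient algebra is. After expressing the coefficient map of a vector
$\eta$ through Gram matrices, we deduce that its norm $K$, taken from the
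reduced to the full crossed product, satisfies $K^2\le K\|\eta\|^2$. If
$\eta$ has finite support, then $K$ is finite and can be cancelled. This
estimate replaces both Fell's absorption principle and the product of an
equivariant with a covariant representation, and it gives regularity and
nuclearity at once.
\end{abstract}

\section{Introduction}

In \cite{BC1}, B\'edos and Conti introduced the weak approximation property
for a discrete twisted $C^*$-dynamical system $\Sigma=(A,G,\alpha,\sigma)$.
It is modelled on Exel's approximation property \cite{Ex}, but the
approximating functions may take values in any Hilbert $A$-module carrying an
equivariant representation of $\Sigma$. Their main result
\cite[Theorem 5.11]{BC1} says that such a system is \emph{regular}, meaning
that the canonical map $C^*(\Sigma)\to C_r^*(\Sigma)$ is injective, and that
the crossed product is nuclear if and only if $A$ is. Earlier theorems of
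this kind are due to Anantharaman-Delaroche \cite{AD}, Exel \cite{Ex} and
Abadie \cite{Ab}.

The proof in \cite{BC1} constructs the product of an equivariant
representation with a covariant one, and then establishes a Fell absorption
principle for this product. For nuclearity it refers to arguments in the
literature. Buss, Kwa\'sniewski, McKee and Skalski \cite{BKMS} have extended
these methods to twisted groupoid actions, and Buss and Ferraro \cite{BF}
have shown, using von Neumann algebraic amenability, that a related
approximation property for Fell bundles is equivalent to Exel's. The shortest
route to regularity that we have been able to extract from the literature
uses the fact that coefficients of equivariant representations act boundedly
on $C^*(\Sigma)$ \cite[Section 4.1]{BC2}; compare \cite[Theorem 4.32]{BC2} and
\cite{BKMS}. Finitely supported coefficients annihilate the kernel of the
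canonical map, so this kernel vanishes if they approximate the identity. That
route avoids absorption, but it still rests on the product representation.

Our aim is to show that no representation has to be constructed. The theorem
follows from one algebraic identity and the Cauchy--Schwarz inequality,
which together improve any finite bound on a coefficient map to the bound
that is needed. A finite bound is available because a finitely supported map
sees only finitely many Fourier coefficients. The idea has two classical
sources. One is Godement's theorem, by which a finitely supported positive
definite function on a group is a coefficient of the regular representation
\cite{Go}. The other is the usual proof that a bounded positive functional
attains its norm at the unit (see \cite[\S2.1]{Di}). What we contribute is
the observation that this last argument suffices for the whole theorem.

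Section 2 contains the definitions and the two textbook facts that we use. In
Section 3 we prove the estimate (Proposition \ref{estimate}), and in Section 4
we deduce the theorem (Theorem \ref{main}) under exactly the hypotheses of
\cite{BC1}. Only definitions are taken from that paper.

\medskip
As in \cite{BC1}, $C^*$-algebras and their homomorphisms are unital. Hilbert
modules are right modules, with inner products linear on the right. The
symbol $\odot$ stands for the algebraic tensor product. A $C^*$-algebra $C$
is nuclear if the minimal and maximal norms agree on $C\odot D$ for every
$D$. Nothing is lost by taking $D$ unital here, since adjoining a unit to $D$
changes neither norm on $C\odot D$.

\section{Twisted crossed products and equivariant representations}

We shall use the following two facts. The second is needed only for
nuclearity.
\begin{itemize}
\item[(F1)] If $x_0,\dots,x_n$ belong to a Hilbert $A$-module, then the Gram
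matrix $[\ip{x_j}{x_k}]$ is positive in $M_{n+1}(A)$ \cite[Lemma 4.2]{La}.
\item[(F2)] If $\varphi:C\to A$ is completely positive and $D$ is a
$C^*$-algebra, then $\varphi\otimes\id:C\odot D\to A\odot D$ has norm at most
$\|\varphi\|$, both for the minimal norms and for the maximal norms
\cite[Theorem 3.5.3]{BO}.
\end{itemize}
If $\pi$ is a representation of $C$ on a Hilbert $A$-module, then each map
$c\mapsto\ip{y}{\pi(c)y}$ is completely positive by (F1). By polarization,
each map $c\mapsto\ip{y}{\pi(c)z}$ is a linear combination of four completely
positive maps.

\medskip
Fix a system $\Sigma=(A,G,\alpha,\sigma)$. Thus $G$ is a discrete group, and
the maps $\alpha:G\to\mathrm{Aut}(A)$ and $\sigma:G\times G\to\mathcal U(A)$
satisfy $\sigma(g,e)=\sigma(e,g)=1$ and
\[
\alpha_g\alpha_h=\mathrm{Ad}(\sigma(g,h))\,\alpha_{gh},\qquad
\sigma(g,h)\sigma(gh,k)=\alpha_g(\sigma(h,k))\sigma(g,hk).
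\]
The $*$-algebra $C_c(\Sigma)$ consists of the finite formal sums
$f=\sum_g a_gu_g$ with $a_g\in A$, where the $u_g$ are unitaries subject to
\[
u_e=1,\qquad u_ga=\alpha_g(a)u_g,\qquad u_gu_h=\sigma(g,h)u_{gh}.
\]
Its completion in the largest $C^*$-norm is the full crossed product
$C^*(\Sigma)$.

For a Hilbert $A$-module $X$, let $X^G$ be the Hilbert module direct sum of
copies of $X$ indexed by $G$. Its inner product is
$\ip{\xi}{\eta}=\sum_h\ip{\xi(h)}{\eta(h)}$, and the finitely supported
functions are dense in it. The algebra $C_c(\Sigma)$ acts faithfully on $A^G$
by
\[
\big(\Lambda(au_g)\zeta\big)(h)
=\alpha_h^{-1}\big(a\,\sigma(g,g^{-1}h)\big)\,\zeta(g^{-1}h),
\]
and the closure of its image is the reduced crossed product $C_r^*(\Sigma)$.
We regard $C_c(\Sigma)$ as a subalgebra of both crossed products. Let
$\delta_e\in A^G$ be equal to $1$ at $e$ and to $0$ elsewhere. Then
$E(x)=\ip{\delta_e}{x\delta_e}$ defines a completely positive contraction
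$E:C_r^*(\Sigma)\to A$ with $E(\sum_g a_gu_g)=a_e$. Since
$u_hu_g^*\in Au_{hg^{-1}}$, we get
\begin{equation}\label{fourier}
E(fu_g^*)=a_g\qquad\text{for } f=\sum_h a_hu_h\in C_c(\Sigma).
\end{equation}

\begin{definition}[{\cite[Definition 4.2]{BC1}}]
An \emph{equivariant representation} of $\Sigma$ on a Hilbert $A$-module $X$
consists of a representation of $A$ by adjointable operators on $X$, written
$x\mapsto ax$, and of bounded invertible $\mathbb C$-linear maps
$v_g:X\to X$, $g\in G$, such that
\begin{itemize}
\item[(i)] $v_g(ax)=\alpha_g(a)\,v_gx$,
\item[(ii)] $v_gv_hx=\sigma(g,h)\,(v_{gh}x)\,\sigma(g,h)^*$,
\item[(iii)] $\ip{v_gx}{v_gy}=\alpha_g(\ip{x}{y})$,
\item[(iv)] $v_g(xa)=(v_gx)\,\alpha_g(a)$
\end{itemize}
for all $g,h\in G$, $a\in A$ and $x,y\in X$.
\end{definition}

Given such a representation, we put
\[
(a\xi)(h)=a\,\xi(h),\qquad (w_g\xi)(h)=v_g\,\xi(g^{-1}h),\qquad \xi\in X^G.
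\]
Then (i)--(iv) hold on $X^G$ with $w$ in place of $v$: identities (i), (ii)
and (iv) hold in each coordinate, and (iii) follows by summing over the
coordinates. In particular, each $w_g$ is isometric. If $\eta$ is supported
in $F\subseteq G$, then $aw_g\eta$ is supported in $gF$, so
\begin{equation}\label{support}
\ip{\eta}{aw_g\eta}=0\qquad\text{for } a\in A,\ g\notin FF^{-1}.
\end{equation}

\section{On Gram matrices and coefficient maps}

In this section an equivariant representation of $\Sigma$ on $X$ is fixed.
For $\xi,\eta\in X^G$, the \emph{coefficient map} $T_{\xi,\eta}$ is the
linear map on $C_c(\Sigma)$ given by
\[
T_{\xi,\eta}(au_g)=\ip{\xi}{aw_g\eta}\,u_g.
\]
The first lemma contains all the algebra that the proof requires.

\begin{lemma}\label{gram}
For $\eta\in X^G$, $a,b\in A$ and $g,h\in G$ we have
\[
T_{\eta,\eta}\big((au_g)^*(bu_h)\big)=u_g^*\,\ip{aw_g\eta}{bw_h\eta}\,u_h.
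\]
\end{lemma}

\begin{proof}
Put $k=g^{-1}h$, $s=\sigma(g,k)$ and $c=\alpha_g^{-1}(a^*bs^*)$. Then
$u_gu_k=su_h$, so $u_g\,cu_k=a^*bu_h$, that is, $(au_g)^*(bu_h)=cu_k$.
Likewise, (i) and (ii) give $w_g(cw_k\eta)=a^*b\,(w_h\eta)\,s^*$. Hence, by
(iii),
\[
u_g\,\ip{\eta}{cw_k\eta}\,u_k
=\ip{w_g\eta}{a^*b\,(w_h\eta)\,s^*}\,su_h
=\ip{aw_g\eta}{bw_h\eta}\,u_h.\qedhere
\]
\end{proof}

The second lemma is the Cauchy--Schwarz inequality, with its usual proof
(cf.\ \cite[Proposition 1.1]{La}).

\begin{lemma}\label{cs}
Let $\xi,x_1,\dots,x_n$ belong to a Hilbert $A$-module, and let
$b_1,\dots,b_n$ belong to a $C^*$-algebra containing $A$. Put
\[
p=\sum_j\ip{\xi}{x_j}\,b_j,\qquad q=\sum_{j,k}b_j^*\,\ip{x_j}{x_k}\,b_k.
\]
Then $\|p\|^2\le\|\xi\|^2\,\|q\|$.
\end{lemma}

\begin{proof}
We may assume that $\|\xi\|=1$. With $x_0=\xi$ and $b_0=-p$, (F1) gives
\[
0\le\sum_{j,k=0}^n b_j^*\,\ip{x_j}{x_k}\,b_k
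=p^*\ip{\xi}{\xi}p-2p^*p+q\le q-p^*p.\qedhere
\]
\end{proof}

To treat regularity and nuclearity together, we carry along a $C^*$-algebra
$D$. For regularity alone, take $D=\mathbb C$. On $C_c(\Sigma)\odot D$ we
write
\[
\|\cdot\|_*\ \text{ for the norm of } C^*(\Sigma)\otimes_{\max}D,\qquad
\|\cdot\|_r\ \text{ for the norm of } C_r^*(\Sigma)\otimes_{\min}D,
\]
and we abbreviate $T_{\xi,\eta}\otimes\id_D$ to $T_{\xi,\eta}$.

\begin{proposition}\label{estimate}
Suppose that $A\otimes_{\max}D=A\otimes_{\min}D$. Then
\[
\|T_{\xi,\eta}(f)\|_*\le\|\xi\|\,\|\eta\|\,\|f\|_r
\]
for all $\xi,\eta\in X^G$ and $f\in C_c(\Sigma)\odot D$.
\end{proposition}

\begin{proof}
For fixed $\xi$ and $f$ both sides are continuous in $\eta$, because $f$ is a
finite sum. So we may assume that $\eta$ has finite support $F$. Set
\[
K=\sup\big\{\|T_{\eta,\eta}(f)\|_* : f\in C_c(\Sigma)\odot D,\
\|f\|_r\le1\big\}.
\]

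We first check that $K$ is finite. Define $\tau_g:C_r^*(\Sigma)\to A$ by
$\tau_g(x)=\ip{\eta}{E(xu_g^*)\,w_g\eta}$. By \eqref{fourier} and
\eqref{support},
\[
T_{\eta,\eta}(f)=\sum_{g\in FF^{-1}}(\tau_g\otimes\id)(f)\,(u_g\otimes1).
\]
The sum is finite and each $\tau_g$ is bounded, which settles the case
$D=\mathbb C$. In general, $\tau_g$ is multiplication by a unitary, followed
by $E$, followed by a linear combination of completely positive maps. By
(F2), $\tau_g\otimes\id$ is therefore bounded from $\|\cdot\|_r$ to the norm
of $A\otimes_{\min}D=A\otimes_{\max}D$. This algebra maps contractively into
$C^*(\Sigma)\otimes_{\max}D$, so $K<\infty$.

Now write $f=\sum_j a_ju_{g_j}\otimes d_j$, and put $x_j=a_jw_{g_j}\eta$ and
$b_j=u_{g_j}\otimes d_j$. Identify $A$ with
$A\otimes1\subseteq C^*(\Sigma)\otimes_{\max}D$. The definition of
$T_{\xi,\eta}$ and Lemma \ref{gram} give
\[
T_{\xi,\eta}(f)=\sum_j\ip{\xi}{x_j}\,b_j,\qquad
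T_{\eta,\eta}(f^*f)=\sum_{j,k}b_j^*\,\ip{x_j}{x_k}\,b_k.
\]
Hence, by Lemma \ref{cs}, for all $\xi$ and $f$,
\begin{equation}\label{key}
\|T_{\xi,\eta}(f)\|_*^2\le\|\xi\|^2\,\|T_{\eta,\eta}(f^*f)\|_*
\le K\,\|\xi\|^2\,\|f\|_r^2.
\end{equation}
Taking $\xi=\eta$ gives $K^2\le K\|\eta\|^2$. As $K$ is finite,
$K\le\|\eta\|^2$, and \eqref{key} now yields the assertion.
\end{proof}

\begin{remark}
For $D=\mathbb C$ this inequality is \cite[Proposition 5.5]{BC1}, where it is
derived from the absorption principle. Lemma \ref{gram} expresses, inside
$C_c(\Sigma)$, the positive definiteness of diagonal coefficients observed in
\cite[Section 4.2]{BC2}.
\end{remark}

\begin{example}
The special form of $X^G$ serves only to make $K$ finite. Indeed, replace
$(X^G,w)$ by $(A,\alpha)$, and take $\eta=1$ and $D=\mathbb C$. Then
$T_{\eta,\eta}$ is the identity map and we still have $K^2\le K$. Here $K=1$
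if $\Sigma$ is regular, and $K=\infty$ otherwise.
\end{example}

\section{Regularity and nuclearity}

\begin{definition}[{\cite[Definition 5.7]{BC1}}]\label{wap}
The system $\Sigma$ has the \emph{weak approximation property} if, for some
equivariant representation of $\Sigma$ on a Hilbert $A$-module $X$ and some
$M>0$, there are nets $(\xi_i)$ and $(\eta_i)$ in $X^G$ such that
\begin{itemize}
\item[a)] $\|\xi_i\|\,\|\eta_i\|\le M$ for all $i$;
\item[b)] $\ip{\xi_i}{aw_g\eta_i}\to a$ in norm, for all $a\in A$ and
$g\in G$.
\end{itemize}
\end{definition}

\begin{theorem}[B\'edos--Conti]\label{main}
A system $\Sigma$ with the weak approximation property is regular, and its
crossed product $C^*(\Sigma)\simeq C_r^*(\Sigma)$ is nuclear if and only if
$A$ is nuclear.
\end{theorem}

\begin{proof}
Let $D$ satisfy $A\otimes_{\max}D=A\otimes_{\min}D$, and let
$f\in C_c(\Sigma)\odot D$. As $f$ is a finite sum of elements
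$au_g\otimes d$, condition b) gives $\|T_{\xi_i,\eta_i}(f)-f\|_*\to0$. By
Proposition \ref{estimate} and condition a),
\[
\|f\|_*=\lim_i\|T_{\xi_i,\eta_i}(f)\|_*\le M\,\|f\|_r.
\]
So the composition of the canonical homomorphisms
\[
C^*(\Sigma)\otimes_{\max}D\longrightarrow C^*(\Sigma)\otimes_{\min}D
\longrightarrow C_r^*(\Sigma)\otimes_{\min}D
\]
is bounded below on a dense subalgebra, and is therefore injective. The
choice $D=\mathbb C$ shows that $\Sigma$ is regular. If $A$ is nuclear, then
every $D$ is allowed. The first arrow is then always injective, so
$C^*(\Sigma)$ is nuclear.

For the converse we use the standard argument with a conditional expectation.
Suppose that $C_r^*(\Sigma)$ is nuclear, let $D$ be arbitrary, and let
$z\in A\odot D$. Since $z=(E\otimes\id)(z)$, (F2) gives
\[
\|z\|_{A\otimes_{\max}D}\le\|z\|_{C_r^*(\Sigma)\otimes_{\max}D}
=\|z\|_{C_r^*(\Sigma)\otimes_{\min}D}=\|z\|_{A\otimes_{\min}D}.
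\]
Hence $A$ is nuclear.
\end{proof}

We close by recording which steps of the earlier arguments have been removed.

\begin{remark}
Both the original proof and the shorter route described in the introduction
start from a covariant representation $(\pi,u)$ on some $Y$. They form the
interior tensor product $X^G\otimes_\pi Y$, show that $w_g\otimes u(g)$ is a
well-defined unitary on it although $w_g$ need not be $A$-linear, verify the
two covariance relations, and compress the resulting representation of
$C^*(\Sigma)$. The original proof also constructs a unitary intertwining this
representation with a regular one, and uses the fact that regular
representations on Hilbert modules factor through $C_r^*(\Sigma)$; see
\cite[Section 2, Lemmas 4.9 and 4.10, Theorem 4.11]{BC1}.

Of all this, the proof above retains only the identity in Lemma \ref{gram}
and the Cauchy--Schwarz inequality. It involves no module or representation
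beyond those needed to state the theorem. For nuclearity it needs neither
finite rank approximations of $A$ nor an auxiliary system over $A\otimes D$,
whose weak approximation property would have to be checked and whose crossed
products would have to be identified.
\end{remark}

\end{document}
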